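\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theo]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\QED}{\hfill $\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it\underline{#1}}.}
\newcommand{\prooftheo}[1]{\noindent\textbf{Proof of Theorem \ref{#1}}}

\begin{document}

\title[The law of the ultimate recovery time]{The law of the ultimate recovery time in Gaussian risk model and a hidden symmetry of Pickands constants}
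\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} For a large class of Gaussian risk processes, the rescaled time between the first and the last ruin has a limit law that is known only as a ratio of two Pickands-type constants of a fractional Brownian motion $B_H$. We identify this law. We show that the measure underlying Pickands constants, once integrated over its drift, is invariant under the M\"obius group. This symmetry turns the whole ruin period into $B_H$ conditioned to stay negative on a half-line. It follows that the limit law has a density proportional to
$$x^{H-2}\,\ell(x^H)\,e^{-x^{2H}/4},$$
with $\ell$ nondecreasing and log-concave. It also follows that, for every $H$, a typical instant in red is exactly uniform between the first and the last ruin. For $H>1/2$ the symmetry gives explicit lower and upper bounds for the classical Pickands constant. They differ by less than $1\%$ at $2H=1.1$ and by about $3\%$ at $2H=1.2$.

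\section{Introduction}

Let $X$ be a centered Gaussian process with stationary increments, continuous paths and variance function $\sigma^2$. For $u,c>0$ and $T\in(0,\infty]$, consider the first and the last point of the set
$$\{t\in[0,T]:X(t)-ct>u\},$$
and let $\mathcal R_T(u)$ be the distance between them, conditioned on the set being nonempty. If $u+ct-X(t)$ is the reserve of an insurer, these points are the first and the last ruin time, and $\mathcal R_T(u)$ is {\it the time of ultimate recovery}.

The asymptotics of the ruin probability are known from \cite{HP99,Die05}, and those of the two ruin times from \cite{HP08,HZ08}. Their difference lives on a finer scale $\Delta(u)$, which was found by D\c ebicki and Liu \cite{DL}. Suppose that $\sigma^2$ is regularly varying at $0$ and at $\infty$, with indices $2\alpha_0$ and $2\alpha_\infty$, and satisfies their smoothness conditions. Put $H=\alpha_0$ if $\sigma^2(t)/t\to0$ as $t\to\infty$, and $H=\alpha_\infty$ if $\sigma^2(t)/t\to\infty$. Theorem 2.1 in \cite{DL} states that
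\begin{equation}\label{DL}
\lim_{u\to\infty}\PP\left(\mathcal R_\infty(u)>x\Delta(u)\right)=G(x):=\frac{\HH^*(x)}{\HH^*(0)},\qquad x\ge0,
\end{equation}
where, with $B_H$ a standard fractional Brownian motion and $W(t)=\sqrt2B_H(t)-|t|^{2H}$,
$$\HH^*(x)=\lim_{S\to\infty}\frac{\E e^{F_{x,S}(W)}}{S},\qquad
F_{x,S}(f)=\sup_{0\le t\le S,\ t+x\le s\le 2S}\min(f(t),f(s)).$$
The same limit, with $H=\alpha_0$, appears for $T<\infty$ when $t=o(\sigma^2(t))$ as $t\to0$.

Formula \eqref{DL} says little about $G$ itself, and \cite{DL} shows only that $G(x)\in(0,1]$. The difficulty is already present in the denominator $\HH:=\HH^*(0)$, which is the classical {\it Pickands constant} \cite{Pic69} of index $2H$. Its value is known for $H=1/2$ and $H=1$ only, and its evaluation is one of the open problems listed in \cite{DM11}. We refer to \cite{Shao,DK08,Har17} for bounds, to \cite{DY14} for representations and simulations, and to \cite{DRW17} for a formal expansion around $H=1/2$.

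In this paper we show that these constants have a symmetry that is not visible in their definition. It is well known that the measure behind them is translation invariant \cite{KSH09,DY14}. If the coefficient of $|t|^{2H}$ is treated as the value of the path at infinity and is integrated out, the measure becomes invariant under all M\"obius maps (Theorem \ref{T1}). The time after the last ruin and the time before the first ruin then form a single arc through infinity. This arc is statistically the same as any other period of solvency, and it can be mapped onto a half-line. We obtain three consequences.
\begin{itemize}
\item The ruin period, biased by its length, is a M\"obius image of fractional Brownian motion conditioned to stay negative on a half-line. In particular, $G$ is determined by the one-dimensional marginal of that process (Theorems \ref{T2} and \ref{T3}).
\item The position of a typical instant in red between the first and the last ruin is uniform for every $H$. The mean time in red exceeds half of the mean recovery time if and only if $H>1/2$ (Theorem \ref{T4}).
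\item For $H>1/2$, the Pickands constant lies between two explicit numbers whose ratio is $1+O((H-1/2)^2)$ as $H\downarrow1/2$ (Theorem \ref{T5}).
\end{itemize}

Several ingredients are classical. Projective invariance of Brownian motion goes back to L\'evy, see \cite{HKNY}, and Molchan \cite{Mol03} used the M\"obius group to solve linear problems for $B_H$. The kernel $|t-s|^{2H}$ is, up to normalization, the invariant form of signature $(1,\infty)$ studied in \cite{MP14}. Palm measures of the zero set of $B_H$ were used by M\"onch \cite{Mon22}. Other versions of $B_H$ constrained to one sign were constructed by penalization in \cite{ABK20} and, for $H<1/2$, as the process seen from its maximum in \cite{Mon26}. To our knowledge, the invariance in Theorem \ref{T1} and its consequences for ruin times and Pickands constants are new. Apart from standard facts on Gaussian measures, the proofs use one external result, Molchan's persistence exponent \cite{Mol99}.

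The paper is organized as follows. Section 2 contains the notation and the main results, and Section 3 the proofs. Some facts on conditioned Gaussian measures are collected in the Appendix.

\section{Main results}

Fix $H\in(0,1)$ and put $p=1/H$. Let $\xi=\sqrt2B_H$, defined on the whole line, so that
$$C(s,t):=Cov(\xi(s),\xi(t))=|s|^{2H}+|t|^{2H}-|t-s|^{2H},\qquad W(t)=\xi(t)-|t|^{2H}.$$

\subsection{The symmetry}
Let $\CC$ be the separable Banach space of continuous functions $f:\R\to\R$ for which
$$f(\infty):=\lim_{|t|\to\infty}f(t)/|t|^{2H}$$
exists and is finite, with the norm $\sup_t|f(t)|/(1+|t|^{2H})$. Almost surely $\xi\in\CC$ and $\xi(\infty)=0$.

The group $\mathsf M=PSL_2(\R)$ of orientation preserving M\"obius maps of the circle $\Rh=\R\cup\{\infty\}$ acts on $\CC$ by
$$f^g(t)=|g'(t)|^{-H}f(g(t)),$$
extended by continuity to the pole of $g$. We have $(f^g)^k=f^{g\circ k}$, and $f^g(t)$ has the sign of $f(g(t))$ for all $t\in\Rh$. For the dilations $d_r(t)=e^rt$ we write $\theta_rf=f^{d_r}$.

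Define $\sigma$-finite measures on $\CC$ by
\begin{equation}\label{N}
N_b(A)=\int_\R\PP\left(a+\xi+b|\cdot|^{2H}\in A\right)e^{ab}\,da,\qquad N=\int_\R N_b\,db .
\end{equation}
Thus $a=f(0)$ and $b=f(\infty)$. The constants in \eqref{DL} are computed from $N_{-1}$, because $\E e^{F_{x,S}(W)}=N_{-1}(F_{x,S}>0)$. One should think of $f$ as the magnified deficit, so that the insurer is {\it in red} where $f>0$.

Suppose that $f$ is positive somewhere. A {\it solvency arc} of $f$ is a connected component of the complement in $\Rh$ of the closure of $\{f>0\}$. Let $\mathcal A(f)$ be the set of these arcs, with $\mathcal A(f)=\emptyset$ if $f\le0$. For $s\ne t$, let $J_{s,t}$ be the open arc that runs from $s$ to $t$ in the increasing direction; it contains $\infty$ if $s>t$. For each arc $J$ choose, measurably, a map $g_J\in\mathsf M$ that sends $(0,\infty)$ onto $J$.

\begin{theo}\label{T1}
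i) The measure $N$ is invariant under $f\mapsto f^g$ for every $g\in\mathsf M$.

ii) There are a constant $\kappa\in(0,\infty)$ and a random element $Y$ of $\CC$, with $Y\le0$ on $[0,\infty)$ and $\theta_rY\eqd Y$ for all $r$, such that for every choice of $(g_J)$ and every measurable $\Psi\ge0$
\begin{equation}\label{arcs}
\int\sum_{J\in\mathcal A(f)}\Psi(J,f^{g_J})\,N(df)=\kappa\iint_{\R^2}\E\Psi(J_{s,t},Y)\,\frac{ds\,dt}{(t-s)^2}.
\end{equation}
\end{theo}

The next theorem identifies $Y$ as $\xi$ conditioned to stay negative on $(0,\infty)$. Let
$$D_n=\{f\in\CC:f\le0\text{ on }[e^{-n},e^n]\},$$
and let $\PP_n$ and $\E_n$ denote probability and expectation given $\xi\in D_n$.

\begin{theo}\label{T2}
Let $F(f)$ be a bounded Lipschitz function of finitely many values $f(t_1),\dots,f(t_k)$, where $t_i\in\R\setminus\{0\}$. Then, as $n\to\infty$,
\begin{equation}\label{local}
\frac1{2n+1}\sum_{j=-n}^n\left|\E_nF(\theta_j\xi)-\E F(Y)\right|\to0.
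\end{equation}
Moreover, $\frac1{2n+1}\sum_{j=-n}^nF(\theta_j\xi)\to\E F(Y)$ in $\PP_n$-probability.
\end{theo}

Two marginals of $Y$ appear below, one on each half-line:
$$\Lambda=-Y(1),\qquad V=Y(-1).$$

\subsection{The ruin period}
If $f(\infty)<0$ and $f$ is positive somewhere, put
$$\tau=\inf\{t:f(t)>0\},\qquad\TT=\sup\{t:f(t)>0\},\qquad R=\TT-\tau .$$
By Lemma \ref{L1} below, $N_{-1}(0\le\tau<1)=\HH$. Hence
$$\bP=\HH^{-1}N_{-1}(\,\cdot\,\cap\{0\le\tau<1\})$$
is a probability measure. It is the law of a typical ruin period, and we write $\bE$ for its expectation. The map $g(v)=\tau+R/(1-v)$ sends $(0,\infty)$ onto the solvency arc $J_{\TT,\tau}$ and sends $(-\infty,0)$ onto $(\tau,\TT)$. We put
$$\hat f(v)=f^g(v)=R^{-H}|1-v|^{2H}f\Big(\tau+\frac R{1-v}\Big),\qquad\text{so that}\quad\hat f(1)=f(\infty)R^H.$$

\begin{theo}\label{T3}
i) We have $G(x)=\bP(R>x)$ and $\bE R<\infty$. For every measurable $\Psi\ge0$,
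\begin{equation}\label{bias}
\bE[R\,\Psi(\hat f)]=\bE R\cdot\E\Psi(Y).
\end{equation}
In particular, the limit in \eqref{DL} is
$$G(x)=\frac{\E[\Lambda^{-1/H};\,\Lambda>x^H]}{\E\Lambda^{-1/H}},\qquad\text{and}\qquad\bE R=\frac1{\E\Lambda^{-1/H}}.$$

ii) The variable $\Lambda$ has a density $\ell(y)e^{-y^2/4}$ on $(0,\infty)$, where $\ell$ is positive, nondecreasing and log-concave, and $\ell(0+)=0$. Consequently $G\in C^1(0,\infty)$ and
$$-G'(x)=H\,\bE R\;x^{H-2}\,\ell(x^H)\,e^{-x^{2H}/4}.$$
\end{theo}

For $H=1/2$ one recovers the classical picture: $\Lambda/\sqrt2$ is the marginal of a three-dimensional Bessel process, $\ell(y)$ is a multiple of $y^2$, and $R/2$ is a squared standard normal variable.

The deficit seen from a typical instant in red is the process $\mathcal E+W$, where $\mathcal E$ is a unit exponential variable independent of $W$; see \cite{Ber92}. Although $W$ is not Markov for $H\ne1/2$, the following law does not depend on $H$.

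\begin{theo}\label{T4}
i) Let $\tau<0<\TT$ be the first and the last ruin time of $f=\mathcal E+W$. Then
$$\frac{|\tau|}{|\tau|+\TT}\quad\text{is uniformly distributed on }(0,1).$$
It is independent of $\mathcal E\,(1/|\tau|+1/\TT)^H$, which has the law of $V$ given $V>0$.

ii) Let $L$ be the Lebesgue measure of $\{f>0\}$. Then $\bE L=1/\HH$ and $\bE L/\bE R=\PP(V>0)$. This ratio is less than, equal to, or greater than $1/2$ according as $H$ is.
\end{theo}

\subsection{Pickands constants}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put
$$\rho=\frac{\sin(\pi H)\,\Gamma(2H)}{\Gamma(H+1/2)^2}\in(0,1].$$
For $H>1/2$, that is $p\in(1,2)$, let
$$I(z)=\int_0^\infty y^{-p}\left(1-e^{zy-y^2/2}\right)dy,\qquad z\in\R.$$
This function is continuous and strictly decreasing, with $I(0)>0$ and $I(\infty)=-\infty$. Let $\mu>0$ be its only zero, and define
$$K=2^{-p/2}\,\frac{\phi(\mu)}{\Phi(\mu)}\,I(-\mu).$$

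\begin{theo}\label{T5}
i) For every $H\in(0,1)$ we have $\HH=\E\Lambda^{-p}/\PP(V>0)$, and for all $S>0$
\begin{align}
\E\sup_{t\in[0,S]}e^{W(t)}&=1+\HH S+\frac{\E[\min(1,S|V|^{-p});\,V<0]}{\PP(V>0)},\label{sup}\\
\E\inf_{t\in[0,S]}e^{W(t)}&=1-\frac{\E[\min(1,SV^{-p});\,V>0]}{\PP(V>0)}.\label{inf}
\end{align}

ii) For every $H\in(1/2,1)$,
$$K\le\HH\le\rho^{-1/(2H)}K.$$
\end{theo}

The series $I(z)=-\sum_{k\ge0}2^{(k-p-1)/2}\,\Gamma\big(\frac{k+1-p}2\big)z^k/k!$ makes the bounds easy to evaluate. Rounded outwards, they are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$2H$&$1.1$&$1.2$&$1.3$&$1.5$\\ \hline
lower bound&$0.939$&$0.876$&$0.811$&$0.679$\\
upper bound&$0.948$&$0.904$&$0.868$&$0.815$
\end{tabular}
\end{center}

\begin{remarks}
a) We know of no published two-sided bound of comparable accuracy for the Pickands constant at any of these indices. Since $\rho$ is smooth in $H$ and attains its maximum $1$ at $H=1/2$, the ratio of the bounds is $1+O((H-1/2)^2)$. The bounds deteriorate as $H\to1$.

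b) We do not obtain closed forms for $\ell$ or $\HH$. Theorem \ref{T2} gives convergence at all but $o(n)$ of the scales $j$, which is all that we need. When $\sigma^2(t)/t$ has a finite positive limit, the constants in \cite{DL} are built from $X$ itself and our results do not apply in general.
\end{remarks}

\section{Proofs}

\subsection{The symmetry}

\prooftheo{T1} \textbf{i).} The group $\mathsf M$ is generated by the dilations, the inversion $t\mapsto-1/t$ and the translations. Let $f=a+\xi+b|\cdot|^{2H}$.

The dilation $d_r$ replaces $(a,\xi,b)$ by $(e^{-Hr}a,\theta_r\xi,e^{Hr}b)$. The inversion replaces it by $(b,|t|^{2H}\xi(-1/t),a)$. In both cases the new Gaussian process has covariance $C$, and the measure $e^{ab}da\,db$ is preserved.

The translation by $s$ preserves each $N_b$; we recall the argument. With $a'=f(s)$,
$$f(s+t)=a'+\xi(s+t)-\xi(s)+b\left(|s+t|^{2H}-|s|^{2H}\right),$$
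and for fixed $\xi$
$$e^{ab}da=e^{a'b}da'\cdot e^{-b\xi(s)-b^2|s|^{2H}}.$$
The last factor is a probability density under which $\xi$ has covariance $C$ and mean $-bC(\cdot,s)$. Under it, $t\mapsto\xi(s+t)-\xi(s)$ has covariance $C$ and mean $-b(|s+t|^{2H}-|s|^{2H}-|t|^{2H})$. So $f(s+\cdot)-a'$ has the law of $\xi+b|\cdot|^{2H}$. \QED

For part ii) we need two lemmas.

\begin{lem}\label{L1}
We have $N_{-1}(0\le\tau<1)=\HH\in(0,\infty)$, $\bE R<\infty$ and $G(x)=\bP(R>x)$. Moreover, $\bP(R\le x)>0$ for every $x>0$.
\end{lem}

\noindent\textbf{Proof.} We have $N_{-1}(0\le\tau<1)\le\E\exp(\sup_{[0,1]}W)<\infty$. By translation invariance, there is therefore a finite measure $\nu$ on $(0,\infty)$ such that $N_{-1}(\tau\in ds,R\in dr)=ds\,\nu(dr)$. It is nonzero because $N_{-1}(f(0)>0)=1$.

Next,
$$\int r\,\nu(dr)=N_{-1}(\tau<0<\TT)=\E\exp\min\Big(\sup_{s\le0}W(s),\ \sup_{t\ge0}W(t)\Big)\le\sum_{j,k\ge0}\E e^{Z_{j,k}},$$
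where $Z_{j,k}$ is the supremum of $(W(s)+W(t))/2$ over $[-j-1,-j]\times[k,k+1]$. This field has mean $-(|s|^{2H}+t^{2H})/2$ and variance $|s|^{2H}+t^{2H}-(t-s)^{2H}/2$. The expected supremum of its centered part is $\E\sup_{[0,1]}\xi$. Gaussian concentration gives
$$\log\E e^{Z_{j,k}}\le\E\sup_{[0,1]}\xi+\frac{(j+1)^{2H}-j^{2H}}2+\frac{(k+1)^{2H}-k^{2H}}2-\frac{(j+k)^{2H}}4,$$
so the series converges.

Let $S>x$. If $0\le\tau<S$ and $x<R\le S$, then $F_{x,S}(f)>0$. Conversely, $F_{x,S}(f)>0$ implies $R>x$ and $-R<\tau<S$. Hence
$$S\,\nu((x,S])\le\E e^{F_{x,S}(W)}\le\int_{(x,\infty)}(S+r)\,\nu(dr).$$
It follows that $\HH^*(x)=\nu((x,\infty))$, which proves the first three claims.

Finally, the event $\{|\xi(t)|\le\delta(1+|t|^{2H})\text{ for all }t\}$ has positive probability for every $\delta>0$. On this event, if $0<a<\delta$ and $\delta$ is small enough, the function $a+W$ is positive at $0$ and negative for $|t|\ge x/2$. Thus $\nu((0,x])>0$. \QED

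\begin{lem}\label{L2}
For measurable $\psi,\Psi\ge0$,
$$\int_{\{f(\infty)<0,\ \sup f>0\}}\psi(\tau,R)\Psi(\hat f)\,N(df)=H\,\HH\,\bE[R\,\Psi(\hat f)]\int_\R\int_0^\infty\psi(s,x)\frac{dx}{x^2}\,ds.$$
\end{lem}

\noindent\textbf{Proof.} The function $\hat f$ does not change when $f$ is translated or replaced by $\theta_rf$. For $\beta>0$, the measure $N_{-\beta}$ is $\beta^{-1}$ times the image of $N_{-1}$ under $f\mapsto\beta^{-1}f(\beta^p\,\cdot)$. Together with translation invariance, this gives
\begin{equation}\label{scal}
\int\psi(\tau,R)\Psi(\hat f)\,N_{-\beta}(df)=\beta^{p-1}\HH\int_\R\bE\left[\psi(s,R\beta^{-p})\Psi(\hat f)\right]ds.
\end{equation}
Integrate over $\beta$ and substitute $x=R\beta^{-p}$, for which $\beta^{p-1}d\beta=HR\,x^{-2}|dx|$. \QED

\prooftheo{T1} \textbf{ii).} Every element of $\mathsf M$ can be written uniquely as $g_J\circ d_r$. The measure $ds\,dt/(t-s)^2$ on arcs is M\"obius invariant, and $k\circ g_J=g_{kJ}\circ d_{r'}$ for some $r'=r'(k,J)$. Therefore
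$$m(dg)=\frac{ds\,dt}{(t-s)^2}\,dr,\qquad g=g_{J_{s,t}}\circ d_r,$$
is a left Haar measure on $\mathsf M$. Define a measure $\mathcal M$ on $\mathsf M\times\CC$ by
$$\int\Theta\,d\mathcal M=\int\sum_{J\in\mathcal A(f)}\int_\R\Theta\left(g_J\circ d_r,\ f^{g_J\circ d_r}\right)dr\,N(df).$$
Neither $m$ nor $\mathcal M$ depends on the choice of $(g_J)$.

Let $k\in\mathsf M$. The arcs of $f^k$ are the arcs $k^{-1}J$ with $J\in\mathcal A(f)$, and $(f^k)^{k^{-1}\circ g}=f^g$. By part i), $\mathcal M$ is thus invariant under $(g,f)\mapsto(k^{-1}\circ g,f)$. In other words, $\mathcal M(\cdot\times A)$ is left invariant for every Borel set $A\subset\CC$.

Up to an $N$-null set, $f$ has an arc containing $\infty$ if and only if $f(\infty)<0<\sup f$, and this arc is then $J_{\TT,\tau}$. Choose $g_J$ continuously on the set of such arcs. By Lemmas \ref{L1} and \ref{L2}, $\mathcal M(\cdot\times\CC)$ gives finite positive mass to the open set
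$$\{g_{J_{s+x,s}}\circ d_r:\ 0<s<1,\ 1<x<2,\ 0<r<1\}.$$
So it is finite on compact sets. By uniqueness of Haar measure, $\mathcal M(\cdot\times A)$ is a multiple of $m$ for each $A$. Hence
$$\mathcal M=\kappa\,m\otimes\mathrm{Law}(Y)$$
for some $\kappa\in(0,\infty)$ and some random element $Y$. Clearly $Y\le0$ on $[0,\infty)$.

The map $(g,f)\mapsto(g\circ d_r,\theta_rf)$ preserves $\mathcal M$, and $g\mapsto g\circ d_r$ preserves $m$. Thus $\theta_rY\eqd Y$. Taking $\Theta(g_J\circ d_r,f)=\one_{[0,1]}(r)\Psi(J,\theta_{-r}f)$ gives \eqref{arcs}. \QED

\prooftheo{T3} \textbf{i).} Apply \eqref{arcs} to the arcs that contain $\infty$, with the maps $g_J$ that define $\hat f$. The left side of the identity in Lemma \ref{L2} then equals
$$\kappa\,\E\Psi(Y)\int_\R\int_0^\infty\psi(s,x)\frac{dx}{x^2}\,ds.$$
Comparing the two expressions, we get \eqref{bias} and
\begin{equation}\label{kappa}
\kappa=H\,\HH\,\bE R.
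\end{equation}
Under $\bP$ we have $\hat f(1)=-R^H$. So $\Lambda>0$ a.s., and $\Lambda^p$ has the size-biased law of $R$. With Lemma \ref{L1} this gives the remaining claims. \QED

\subsection{The conditioned process}
Let $\gamma=\min(H,1-H)$. The formula for $C$ gives
\begin{equation}\label{decay}
|C(s,t)|\le c\,|st|^H\,|s/t|^{\gamma}\qquad\text{for }0<|s|\le|t|,
\end{equation}
with a constant $c=c(H)$, and $C(s,t)\ge\min(s,t)^{2H}$ for $s,t\ge0$.

Molchan \cite{Mol99} proved that $\PP(\sup_{[0,T]}B_H\le1)=T^{-(1-H)+o(1)}$ as $T\to\infty$. By self-similarity and Borell's inequality,
\begin{equation}\label{Mol}
\PP(\xi\in D_n)\le\PP\Big(\sup_{[0,e^{2n}]}B_H\le n\Big)+\PP\Big(\sup_{[0,1]}B_H>n\Big)\le e^{-2(1-H)n+o(n)}.
\end{equation}

\prooftheo{T2}\textbf{.} We use \eqref{arcs} to build a process that looks like $Y$ at most scales and whose law is dominated by $\PP_n$ up to a subexponential factor. Concentration of measure under $\PP_n$ then forces the two to agree. Put $\varepsilon=e^{-n}$ and $\lambda=n^{1/4}$.

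\step{A comparison measure}
Let $A_n$ be the set of $f$ that have a solvency arc $J_{-x,-1/y}$ with $x,y\in(0,\varepsilon)$. Such an arc contains $[0,\infty]$, so it is unique. In these coordinates $ds\,dt/(t-s)^2=dx\,dy/(1-xy)^2$. By \eqref{arcs}, $\kappa\varepsilon^2\le N(A_n)<\infty$. Let $Q_n=N(\,\cdot\mid A_n)$.

Again by \eqref{arcs}, under $Q_n$ we may write
$$f=Y^k,\qquad k(t)=\frac{t+x}{1+yt},$$
with $Y$ independent of $(x,y)$. In particular,
$$a=f(0)=(1-xy)^{-H}Y(x),\qquad b=f(\infty)=(1-xy)^{-H}y^{2H}Y(1/y).$$
Since $Y$ is dilation invariant, each of $-a$ and $-b$ is nonnegative and stochastically dominated by $2\varepsilon^H\Lambda$. Hence the event $\mathcal G_n=\{a,b\in[-\lambda\varepsilon^H,0]\}$ satisfies $Q_n(\mathcal G_n)\to1$.

Let $w_n(t)=Cov(\xi(t),\zeta_n)$, where
$$\zeta_n=\lambda\left(\varepsilon^{-H}\xi(\varepsilon)+\varepsilon^H\xi(1/\varepsilon)\right),\qquad Var(\zeta_n)\le8\lambda^2.$$
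Then $w_n(t)\ge\lambda\varepsilon^H(1+t^{2H})$ on $[\varepsilon,1/\varepsilon]$. Define
$$\eta_n=f-a-b|\cdot|^{2H}-w_n.$$
On $A_n\cap\mathcal G_n$ we have $\eta_n\in D_n$, because $f\le0$ on $[0,\infty)$.

\step{Domination by $\PP_n$}
Let $A\subset\CC$ be Borel and put $\delta=n^{-1/4}$. By the definition \eqref{N} of $N$ and then Lemma \ref{LA} iii),
\begin{align*}
Q_n(\mathcal G_n,\ \eta_n\in A)
&\le\frac{\lambda^2\varepsilon^{2H}e^{\lambda^2\varepsilon^{2H}}}{\kappa\varepsilon^2}\,\PP(\xi-w_n\in A\cap D_n)\\
&\le e^{2(1-H)n+o(n)}\,\PP(\xi\in A\cap D_n)^{1-\delta},
\end{align*}
uniformly in $A$. The choice $A=\CC$ shows that $\PP(\xi\in D_n)>0$. By \eqref{Mol}, for large $n$,
\begin{equation}\label{dom}
Q_n(\mathcal G_n,\ \eta_n\in A)\le e^{o(n)}\,\PP_n(\xi\in A)^{1/2}.
\end{equation}

\step{Local law of $\eta_n$}
Fix $t\ne0$ and let $|j|\le n-\sqrt n$. On $\mathcal G_n$, by \eqref{decay},
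$$|\theta_j\eta_n(t)-\theta_jf(t)|\le|a|e^{-Hj}+|b|e^{Hj}|t|^{2H}+|\theta_jw_n(t)|=O\big(\lambda e^{-\gamma\sqrt n}\big).$$
Moreover,
$$\theta_jf=(\theta_jY)^{k_j},\qquad k_j(t)=\frac{t+xe^{-j}}{1+ye^jt},$$
and $xe^{-j},ye^j\le e^{-\sqrt n}$. The process $\theta_jY$ is continuous and has the law of $Y$. So $\theta_jf(t)-\theta_jY(t)\to0$ in probability, uniformly in $j$. It follows that
\begin{equation}\label{loc2}
\max_{|j|\le n-\sqrt n}\Big|\int F(\theta_j\eta_n)\,dQ_n-\E F(Y)\Big|\to0.
\end{equation}

\step{Concentration}
For arbitrary signs $e_j=e_{j,n}\in\{-1,1\}$ let
$$S_n(f)=\frac1{2n+1}\sum_{j=-n}^ne_jF(\theta_jf).$$
This is an $O(n^{-1/2})$-Lipschitz function of the vector $(\theta_jf(t_i))_{i,j}$ in the Euclidean norm. For $f=\xi$, the covariance matrix of this vector has bounded absolute row sums by \eqref{decay}, and hence bounded norm. By Lemma \ref{LA} ii), there is $c'>0$ such that for all $z>0$
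\begin{equation}\label{conc}
\PP_n\left(|S_n(\xi)-\E_nS_n(\xi)|>z\right)\le2e^{-c'z^2n}.
\end{equation}
By \eqref{dom}, $S_n(\eta_n)-\E_nS_n(\xi)\to0$ in $Q_n$-probability. As $S_n$ is bounded, \eqref{loc2} yields
$$\frac1{2n+1}\sum_{j=-n}^ne_j\left(\E_nF(\theta_j\xi)-\E F(Y)\right)\to0.$$
Choosing $e_j$ to be the sign of the $j$th bracket proves \eqref{local}. The last claim follows from \eqref{local} and from \eqref{conc} with $e_j\equiv1$. \QED

We now transfer convexity properties from $\PP_n$ to $Y$. Apply \eqref{local} to a countable convergence determining family of functions of $(f(1),f(-1))$. This gives integers $j_n\in[-n,n]$ such that, under $\PP_n$,
\begin{equation}\label{jn}
(-\xi_n(1),\xi_n(-1))\stackrel d\to(\Lambda,V),\qquad\text{where }\xi_n=\theta_{j_n}\xi .
\end{equation}
Under $\PP$ the process $\xi_n$ has the law of $\xi$. The conditioning event says that $\xi_n\le0$ on a subinterval of $(0,\infty)$.

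\medskip
\prooftheo{T3} \textbf{ii).} By Lemma \ref{LA} i), the $\PP_n$-density of $-\xi_n(1)$ is $\ell_n(y)e^{-y^2/4}$ with $\ell_n$ log-concave. The function $\ell_n$ is also nondecreasing, because $C(t,1)\ge0$ for $t>0$. Thus $\ell_n(y)\int_y^\infty e^{-z^2/4}dz\le1$, and the $\ell_n$ are locally uniformly bounded.

By Helly's theorem, a subsequence converges pointwise to a nondecreasing log-concave function $\ell$. By \eqref{jn} and dominated convergence, $\ell(y)e^{-y^2/4}$ is a density of $\Lambda$. The last claim of Lemma \ref{L1} shows that $\ell>0$ on $(0,\infty)$, so $\ell$ is continuous there. Since $\E\Lambda^{-p}<\infty$ and $p>1$, we have $\ell(0+)=0$. The formula for $G'$ follows from part i). \QED

\begin{lem}\label{L3}
The variable $V$ has a positive, smooth, bounded density $q$ with bounded derivative. Moreover:
\begin{itemize}
\item[a)] $q(y)e^{y^2/4}$ is log-concave; it is nondecreasing if $H\ge1/2$ and nonincreasing if $H\le1/2$;
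\item[b)] $q(y)e^{y^2/(4\rho)}$ is log-convex.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} The Mandelbrot--Van Ness representation \cite[Theorem 1.3.1]{Mis08} writes $B_H(1)$ as a sum of two stochastic integrals, one over $(-\infty,0]$ and one over $[0,1]$. The second has variance $\rho$ and is independent of the first and of $(B_H(t))_{t\le0}$. Reversing time, and enlarging the probability space if necessary, we obtain
$$\xi_n(-1)=Z_n+\sqrt{2\rho}\,\mathcal N,$$
where $\mathcal N$ is standard normal and independent of $(Z_n,(\xi_n(t))_{t\ge0})$. So $\mathcal N$ remains standard normal and independent of $Z_n$ under $\PP_n$.

By \eqref{jn}, the variables $Z_n$ are tight under $\PP_n$. Along a subsequence they converge in law to some $Z$. The $\PP_n$-densities $q_n$ of $\xi_n(-1)$ then converge pointwise to the density
$$q(y)=(4\pi\rho)^{-1/2}\,\E e^{-(y-Z)^2/(4\rho)}$$
of $V$. This gives the regularity of $q$, and it gives b) by H\"older's inequality.

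By Lemma \ref{LA} i), $q_n(y)e^{y^2/4}$ is log-concave. It is monotone in the stated direction because, for $t>0$, the covariance $C(t,-1)=1+t^{2H}-(1+t)^{2H}$ has the sign of $1/2-H$. Both properties pass to the limit. \QED

\subsection{Time in red and Pickands constants}

\prooftheo{T4} \textbf{i).} The law of $\mathcal E+W$ is the restriction of $N_{-1}$ to $\{f(0)>0\}$. For $z=\tau+Ru$ with $u\in(0,1)$, and $v=1-1/u$, we have
$$|v|^{-H}\hat f(v)=\frac{f(z)}{(Ru(1-u))^H}.$$
For $z=0$ this quantity is $f(0)(1/|\tau|+1/\TT)^H$, and $u=|\tau|/R$. Let $\psi\ge0$ be measurable. By translation invariance of $N_{-1}$, then \eqref{bias}, and then dilation invariance of $Y$,
\begin{align*}
\E\,\psi\Big(\frac{|\tau|}R,\ \mathcal E\Big(\frac1{|\tau|}+\frac1\TT\Big)^H\Big)
&=\HH\,\bE\Big[R\int_0^1\psi\big(u,|v|^{-H}\hat f(v)\big)\one_{\{\hat f(v)>0\}}\,du\Big]\\
&=\HH\,\bE R\int_0^1\E[\psi(u,V);\,V>0]\,du.
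\end{align*}
This proves the claim. The choice $\psi\equiv1$ gives
\begin{equation}\label{one}
1=\HH\,\bE L=\HH\,\bE R\;\PP(V>0).
\end{equation}
\QED

\prooftheo{T5} \textbf{i).} The formula for $\HH$ follows from \eqref{one} and Theorem \ref{T3} i). By \eqref{kappa} and \eqref{one}, $\kappa p=1/\PP(V>0)$. For $b\in\R$ let
$$M_b=\sup_{t\in[0,1]}\left(\xi(t)+bt^{2H}\right),\qquad h(b)=\E e^{-bM_b}.$$
Let $\beta>0$ and $S=\beta^p$. By self-similarity and symmetry of $\xi$, the left sides of \eqref{sup} and \eqref{inf} are $h(-\beta)$ and $h(\beta)$. Integrating over $a$ in \eqref{N}, we also get
$$h(\beta)=\beta N_\beta\Big(\sup_{[0,1]}f\le0\Big),\qquad h(-\beta)=\beta N_{-\beta}\Big(\sup_{[0,1]}f>0\Big).$$
For a bounded arc $J=(s,s+x)$ we take $g_J(v)=s+xv/(1+v)$. Then $f^{g_J}(-1)=f(\infty)x^H$. Let $\psi\ge0$ be measurable.

\step{The infimum}
Suppose that $f(\infty)>0$. Up to a null set, $f\le0$ on $[0,1]$ if and only if $[0,1]$ lies in a solvency arc, and that arc is bounded. By \eqref{arcs} and the substitution $\beta=Vx^{-H}$,
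\begin{align*}
\int_0^\infty\psi(\beta)h(\beta)\frac{d\beta}\beta
&=\kappa\int_1^\infty\frac{x-1}{x^2}\,\E[\psi(Vx^{-H});\,V>0]\,dx\\
&=\kappa p\int_0^\infty\psi(\beta)\,\E\left[1-(\beta/V)^p;\,V>\beta\right]\frac{d\beta}\beta .
\end{align*}
This gives \eqref{inf} for almost every $S$, and for every $S$ by continuity.

\step{The supremum}
Suppose that $f(\infty)=-\beta<0$. Up to a null set, the event $\{\sup_{[0,1]}f>0\}$ is the disjoint union of three events:
\begin{itemize}
\item $f(0)>0$;
\item $0<\tau<1$;
\item $0$ lies in a bounded solvency arc whose right end is in $(0,1)$.
\end{itemize}
The first has $N_{-\beta}$-measure $1/\beta$. The second has measure $\HH\beta^{p-1}$ by \eqref{scal}. Let $n(\beta)$ be the measure of the third. By \eqref{arcs},
\begin{align*}
\int_0^\infty\psi(\beta)n(\beta)\,d\beta
&=\kappa\int_0^\infty\frac{\min(x,1)}{x^2}\,\E[\psi(|V|x^{-H});\,V<0]\,dx\\
&=\kappa p\int_0^\infty\psi(\beta)\,\E\left[\min(1,(\beta/|V|)^p);\,V<0\right]\frac{d\beta}\beta .
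\end{align*}
Adding the three terms and using continuity gives \eqref{sup}. \QED

Since $|M_b-M_0|\le|b|$ and $M_0$ has Gaussian tails, we have
\begin{equation}\label{taylor}
h(b)=1-b\,\E M_0+O(b^2),\qquad b\to0.
\end{equation}
Comparing the terms of order $\beta$ in \eqref{inf} and \eqref{taylor}, by dominated convergence,
\begin{equation}\label{EM}
\E M_0=\frac{q(0)}{\PP(V>0)}\int_0^\infty\min(1,y^{-p})\,dy=\frac{q(0)}{(1-H)\,\PP(V>0)}.
\end{equation}

\prooftheo{T4} \textbf{ii).} The two identities are contained in \eqref{one}. By Lemma \ref{L3} a), $\PP(V>0)\ge1/2$ for $H\ge1/2$ and $\PP(V>0)\le1/2$ for $H\le1/2$. In both cases equality forces $q(y)e^{y^2/4}$ to be constant, and then \eqref{EM} gives
$$\E M_0=\frac1{(1-H)\sqrt\pi}.$$
On the other hand, the Sudakov--Fernique comparison with Brownian motion gives $\E M_0\le2/\sqrt\pi$ for $H>1/2$ and $\E M_0\ge2/\sqrt\pi$ for $H<1/2$. So equality is impossible unless $H=1/2$. \QED

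\prooftheo{T5} \textbf{ii).} Here $1<p<2$. For a bounded $C^1$ function $w$ put
$$A_\pm(w)=\int_0^\infty y^{-p}\left(w(0)-w(\pm y)\right)dy .$$

\step{Two identities for $q$}
Since $q'$ is bounded, as $\beta\downarrow0$,
$$\int_0^\infty\min\left(1,(\beta/y)^p\right)q(\pm y)\,dy=\frac{q(0)}{1-H}\,\beta-A_\pm(q)\,\beta^p+O(\beta^2).$$
Insert this into \eqref{inf} and \eqref{sup}, with $S=\beta^p$. By \eqref{taylor}, neither $h(\beta)$ nor $h(-\beta)$ has a term of order $\beta^p$. Therefore
\begin{equation}\label{two}
A_+(q)=0,\qquad\HH=\frac{A_-(q)}{\int_0^\infty q(y)\,dy}.
\end{equation}

\step{Comparison with Gaussian densities}
For $v>0$ let
$$q_v(y)=q(0)\exp\Big(\frac{\mu y}{\sqrt{2v}}-\frac{y^2}{4v}\Big).$$
A change of variable shows that $A_+(q_v)$ is a multiple of $I(\mu)=0$, and that
$$\frac{A_-(q_v)}{\int_0^\infty q_v(y)\,dy}=v^{-p/2}K>0 .$$
Since $q(0)=q_v(0)$, the first identity in \eqref{two} gives
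$$\int_0^\infty y^{-p}(q-q_v)(y)\,dy=0 .$$
So the continuous function $\log(q/q_v)$ vanishes at $0$ and at some point $y_v>0$. Moreover,
\begin{equation}\label{cmp}
\int_0^\infty(q-q_v)(y)\,dy=\int_0^\infty\left(1-(y_v/y)^p\right)(q-q_v)(y)\,dy.
\end{equation}

Take $v=1$. By Lemma \ref{L3} a), $\log(q/q_1)$ is concave. Hence $q\ge q_1$ on $[0,y_1]$ and $q\le q_1$ outside this interval. It follows that $A_-(q)\ge A_-(q_1)$ and, by \eqref{cmp}, that $\int_0^\infty q\le\int_0^\infty q_1$. Now \eqref{two} gives $\HH\ge K$.

Take $v=\rho$. By Lemma \ref{L3} b), $\log(q/q_\rho)$ is convex, so all these inequalities are reversed. Hence $\HH\le\rho^{-p/2}K$. \QED

\section*{Appendix}
\setcounter{theo}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}

The following standard facts were used in Section 3.

\begin{lem}\label{LA}
Let $D\subset\CC$ be closed and convex, with $\PP(\xi\in D)>0$. Let $Z$ be a vector of finitely many nonrandom multiples of values of $\xi$, with covariance matrix $\Sigma$.

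i) Given $\xi\in D$, the law of $Z$ has a log-concave density with respect to $N(0,\Sigma)$. If $Z=\xi(t)$ with $t\ne0$, this density is proportional to
$$z\mapsto\PP\Big(\xi^\perp+z\,\frac{C(\cdot,t)}{C(t,t)}\in D\Big),\qquad\xi^\perp=\xi-\xi(t)\frac{C(\cdot,t)}{C(t,t)}.$$

ii) If $\psi$ is $1$-Lipschitz, then for all $z>0$
$$\PP\big(|\psi(Z)-\E[\psi(Z)\mid\xi\in D]|>z\ \big|\ \xi\in D\big)\le2e^{-z^2/(2\|\Sigma\|)}.$$

iii) Let $\zeta$ be a finite linear combination of values of $\xi$, and let $w(t)=Cov(\xi(t),\zeta)$. Then for every Borel set $A\subset\CC$ and every $\delta\in(0,1)$,
$$\PP(\xi-w\in A)\le e^{Var(\zeta)/(2\delta)}\,\PP(\xi\in A)^{1-\delta}.$$
\end{lem}

\noindent\textbf{Proof.} i) Write $\xi=\xi^\perp+\mathsf LZ$, where $\mathsf L$ is linear and $\xi^\perp$ is independent of $Z$. The density is proportional to $z\mapsto\PP(\xi^\perp\in D-\mathsf Lz)$. This function is log-concave because Gaussian measures are log-concave \cite{Bor74}.

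ii) Write $Z=\mathsf A\mathcal N$, where $\mathcal N$ is a standard normal vector and $\mathsf A$ is injective with $\|\mathsf A\|^2=\|\Sigma\|$. By i), the conditional law of $\mathcal N$ has a log-concave density with respect to the standard Gaussian measure. By Caffarelli's theorem \cite{Caf00}, it is a $1$-Lipschitz image of that measure. The claim follows from Gaussian concentration.

iii) By the Cameron--Martin formula, the left side equals $\E[e^{-\zeta-Var(\zeta)/2};\,\xi\in A]$. Apply H\"older's inequality with exponents $1/\delta$ and $1/(1-\delta)$. \QED

\end{document}
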